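\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\go{G^{(0)}}
\newcommand\cc{\mathscr{C}}
\newcommand\ts{\tilde s}
\newcommand\set[1]{\{\,#1\,\}}

\begin{document}

\title[Cocycles with Amenable Kernel]{A Direct Proof of the
  Amenability Theorem for Groupoid Cocycles with Amenable Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of the theorem of Renault and
  Williams on the amenability of a groupoid $G$ and of its skew
  product $G(c)$, where $c$ is a continuous cocycle with amenable
  kernel.  The groupoid need not be Hausdorff or \'etale, and the
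  kernel need not have a Haar system.  One formula carries an
  approximate invariant mean from the kernel to the skew product, and
  one application of the Hahn--Banach theorem makes it continuous.  We
  also obtain a short proof of the amenability of groupoids coming
  from directed actions of subsemigroups of amenable groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many groupoids come with a cocycle $c:G\to Q$ into an amenable group
whose kernel is much easier to understand than $G$ itself.  The degree
cocycle of a higher rank graph is a typical case.  One would like to
deduce the amenability of $G$, and with it the nuclearity of
$C^{*}(G)$, from that of the kernel.  Some hypothesis is needed, since
a discrete free group of rank two admits an injective homomorphism
into $SO(3)$.

Anantharaman-Delaroche and Renault treated strongly surjective
homomorphisms of measured groupoids \cite[Theorem~5.3.14]{ADR}, and
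Spielberg treated \'etale $G$ and discrete $Q$ by $C^{*}$-algebraic
methods \cite[Proposition~9.3]{Spi}.  Renault and Williams
\cite[Theorem~4.2]{RW} found a condition which covers both situations:
countably many translates of
$Y=\set{(s(\gamma),c(\gamma)):\gamma\in G}$ should cover
$\go\times Q$.  They show that the reduction to $Y$ of the skew
product $G(c)$ is Borel equivalent to the kernel, which involves
proper Borel actions and quotient Borel structures.  They then prove
that Borel amenability survives Borel equivalence and countable
gluing.  Finally they invoke Renault's theorem that Borel amenability
implies topological amenability \cite[Theorem~2.14]{Ren15}, whose
proof uses invariant means in the bidual of the section space of a
Banach bundle.  The variants for groupoid-valued homomorphisms in
\cite[Proposition~4.13]{AD} and \cite[Proposition~2.22]{MS} rest on
Renault's theorem as well.

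Here we prove the full theorem of Renault and Williams
(Theorem~\ref{thm-main}) without assuming any of these results.  To a
function $f$ on a groupoid we attach a function $\Delta_{f}$ which
measures how far $f$ is from being an invariant probability density.
The covering hypothesis yields a Borel map $\rho$ from $G(c)$ into the
kernel, and a left translation turns a density $f$ on $G$ into a
density $F$ on $G(c)$ with
\[
  \Delta_{F}=\Delta_{f}\circ\rho .
\]
This identity replaces Borel equivalence, properness and gluing.  To
pass to continuous densities we separate two convex sets of functions
on a compact subset of the real line.  Apart from elementary topology
and integration, we need only the Hahn--Banach and Riesz theorems,
Reiter's property for amenable groups, and the fact that a nonempty
compact metrizable space is a continuous image of the Cantor set.

Several ideas are borrowed.  The use of $G(c)$ and $Y$, and the plan
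of working first with Borel functions, come from \cite{Ren15,RW}.  The
map $\rho$ is an instance of the classical similarity between a
groupoid and its reduction to a set meeting every orbit \cite{Ram}.
Averaging over $Q$ is the device of \cite[Proposition~II.3.8]{Ren80}.
Our Proposition~\ref{prop-criterion} is a version of Renault's
theorem, and its proof is a convexity argument of the kind introduced
by Day \cite{Day} and used for groupoids in \cite{ADR}.  Kranz, in his
recent proof that measurewise and topological amenability agree
\cite{Kra}, points out that such a direct argument meets complications
for non-Hausdorff groupoids, and uses the bidual instead.  For our
purposes Lemma~\ref{lem-usc} takes care of them.

Throughout, $G$ is a second countable, locally Hausdorff, locally
compact groupoid with Hausdorff unit space and Haar system
$\{\lambda^{u}\}$.  Compact sets need not be Hausdorff.  In
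Section~\ref{sec:densities} we prove a criterion for amenability, and
in Section~\ref{sec:cocycles} we prove the theorem.  In
Section~\ref{sec:semigroups} we give a short proof of its main
application in \cite{RW}.

\section{Borel Densities}
\label{sec:densities}

For a locally Hausdorff, locally compact space $Z$, let $\cc(Z)$ be
the real span of the spaces $C_{c}(W)$, where $W\subset Z$ is open and
Hausdorff and functions are extended by zero.  Put
$\|f\|_{u}=\int|f|\,d\lambda^{u}$.  This is continuous in $u$ when
$f\in\cc(G)$ is nonnegative.  By the usual monotone class argument,
integrating a nonnegative Borel function against the $\lambda^{u}$
gives a Borel function of $u$ and of any parameters.

\begin{definition}
  A \emph{density} on $G$ is a Borel function $f:G\to[0,\infty]$ with
  $\|f\|_{u}\le1$ for all $u\in\go$.  Its \emph{defect} is the Borel
  function
  \[
    \Delta_{f}(\gamma)=1-\|f\|_{r(\gamma)}
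    +\int_{G}|f(\gamma^{-1}\eta)-f(\eta)|\,d\lambda^{r(\gamma)}(\eta).
  \]
  The groupoid $G$ is \emph{amenable} if there are densities
  $g_{n}\in\cc(G)$ such that $\Delta_{g_{n}}\to0$ uniformly on compact
  subsets of $G$.
\end{definition}

This is the definition of topological amenability used in \cite{RW};
see \cite[Definition~2.7]{Ren15}.  The defect takes values in $[0,3]$
and is convex in $f$.  By left invariance of the Haar system, any two
densities satisfy
\begin{equation}
  \label{eq-lip}
  \Delta_{g}(\gamma)\le\Delta_{f}(\gamma)
  +2\|g-f\|_{r(\gamma)}+\|g-f\|_{s(\gamma)}.
\end{equation}

It is convenient to list the elements of $G$ along the real line.
Cover $G$ by the interiors of nonempty compact Hausdorff sets
$K_{0},K_{1},\dots$.  Each $K_{i}$ is metrizable, so it is a
continuous image of the translate $2i+C$ of the Cantor set
$C\subset[0,1]$.  Thus we may fix a closed set $E\subset[0,\infty)$
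and a continuous surjection
\[
  \pi:E\to G
\]
such that every compact subset of $G$ lies in $\pi(E_{b})$ for some
$b\ge0$, where $E_{b}=E\cap[0,b]$.

When $G$ is not Hausdorff, $\cc(G)$ need not be closed under absolute
values, and defects need not be continuous.  The following substitute
is a case of \cite[Lemma~1.4]{KS}; we include a proof.

\begin{lemma}
  \label{lem-usc}
  If $g\in\cc(G)$ is a density, then $\Delta_{g}\circ\pi$ is upper
  semicontinuous on each $E_{b}$.
\end{lemma}

\begin{proof}
  Let $Z$ be the closed subset $\set{(t,\eta):r(\eta)=r(\pi(t))}$ of
  $E_{b}\times G$, and put
  $\alpha^{t}(\Phi)=\int\Phi(t,\eta)\,d\lambda^{r(\pi(t))}(\eta)$.
  This is continuous in $t$ for $\Phi\in\cc(Z)$.  Indeed, by a
  partition of unity and Tietze's theorem we may assume that $\Phi$ is
  the restriction of a function in $C_{c}(E_{b}\times U)$, with
  $U\subset G$ open and Hausdorff.  Then uniform continuity and the
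  continuity of the Haar system apply.

  The map $(t,\eta)\mapsto(t,\pi(t)^{-1}\eta)$ is a homeomorphism of
  $Z$ onto a closed subset of $E_{b}\times G$, so the function
  $(t,\eta)\mapsto g(\pi(t)^{-1}\eta)-g(\eta)$ belongs to $\cc(Z)$.
  It is therefore enough to show that $t\mapsto\alpha^{t}(|\Phi|)$ is
  upper semicontinuous whenever $\Phi=\Phi_{1}+\dots+\Phi_{n}$ with
  $\Phi_{i}\in C_{c}(W_{i})$ and $W_{i}\subset Z$ open and Hausdorff.

  We use induction on $n$.  If $n=1$, then $|\Phi|\in\cc(Z)$ and we
  have continuity.  For $n>1$, choose nonnegative
  $\chi_{i,k}\in C_{c}(W_{1}\cap W_{i})$ increasing with $k$ to the
  indicator function of $W_{1}\cap W_{i}$, and put
  $\Psi_{k}=\sum_{i\ge2}(1-\chi_{i,k})\Phi_{i}$.  Then
  $\Phi-\Psi_{k}\in C_{c}(W_{1})$, and $\Psi_{k}$ is a sum of $n-1$
  terms of the same kind as before.  Hence
  \[
    t\mapsto\alpha^{t}(|\Phi-\Psi_{k}|)+\alpha^{t}(|\Psi_{k}|)
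  \]
  is upper semicontinuous.  These functions dominate
  $\alpha^{t}(|\Phi|)$, and they converge to it by dominated
  convergence, because $\Psi_{k}\to1_{Z\setminus W_{1}}\Phi$
  pointwise.  So $\alpha^{t}(|\Phi|)$ is an infimum of upper
  semicontinuous functions.
\end{proof}

\begin{prop}
  \label{prop-criterion}
  Suppose that $\inf_{f}\int\Delta_{f}\,d\mu=0$ for every Borel
  probability measure $\mu$ on $G$, where $f$ runs over all densities.
  Then $G$ is amenable.
\end{prop}

\begin{proof}
  We first show that the infimum is still zero over the densities in
  $\cc(G)$.  Fix $\mu$ and a density $f$, and put
  $\nu=r_{*}\mu+s_{*}\mu$.  The measure $\int\lambda^{u}\,d\nu(u)$ is
  a Radon measure on each open Hausdorff subset of $G$, and $f$ is a
  countable sum of nonnegative integrable functions, each vanishing
  off one such subset.  So there is a nonnegative $g_{0}\in\cc(G)$
  with $\int\|g_{0}-f\|_{u}\,d\nu(u)$ as small as we like.  The
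  function
  \[
    g(\eta)=\frac{g_{0}(\eta)}{\max(1,\|g_{0}\|_{r(\eta)})}
  \]
  is a density in $\cc(G)$, and
  $\|g-g_{0}\|_{u}=\max(0,\|g_{0}\|_{u}-1)\le\|g_{0}-f\|_{u}$.  Now
  \eqref{eq-lip} gives
  \[
    \int\Delta_{g}\,d\mu\le\int\Delta_{f}\,d\mu
    +4\int\|g_{0}-f\|_{u}\,d\nu(u),
  \]
  as required.

  Next fix $b\ge0$ and $\epsilon>0$.  Let $A$ be the set of
  $\psi\in C(E_{b})$ which dominate $\Delta_{g}\circ\pi$ for some
  density $g\in\cc(G)$.  It is nonempty and convex.  Suppose that it
  misses the open convex set
  $B=\set{\psi\in C(E_{b}):\max\psi<\epsilon}$.  By the Hahn--Banach
  theorem, a nonzero signed measure $\omega$ on $E_{b}$ satisfies
  $\sup_{B}\omega\le\inf_{A}\omega$.  Being bounded above on $B$, it
  is positive.  After scaling, $\omega$ is a probability measure and
  $\omega(\psi)\ge\epsilon$ for all $\psi\in A$.  By
  Lemma~\ref{lem-usc}, for each density $g\in\cc(G)$ the function
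  $\Delta_{g}\circ\pi$ is a decreasing limit of continuous functions,
  and these lie in $A$.  Hence
  $\int\Delta_{g}\,d(\pi_{*}\omega)\ge\epsilon$ for all such $g$,
  contrary to the first paragraph.

  Thus some density $g\in\cc(G)$ has $\Delta_{g}<\epsilon$ on
  $\pi(E_{b})$.  Taking $b=n$ and $\epsilon=1/n$ gives the required
  sequence.
\end{proof}

\section{Cocycles}
\label{sec:cocycles}

Let $c:G\to Q$ be a continuous homomorphism into a locally compact
group.  As in \cite{RW}, we take $Q$ to be second countable;
Remark~\ref{rem-sc} shows that nothing is lost.  The \emph{skew
  product} $G(c)$ is the space $Q\times G$, with unit space
$\go\times Q$ and
\[
  r(a,\gamma)=(r(\gamma),a),\quad
  s(a,\gamma)=(s(\gamma),ac(\gamma)),\quad
  (a,\gamma)(ac(\gamma),\eta)=(a,\gamma\eta).
\]
With the Haar system $\delta_{a}\times\lambda^{u}$, it satisfies our
standing assumptions.  The defect of a density $F$ on $G(c)$ is
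\begin{equation}
  \label{eq-skew}
  \Delta_{F}(a,\gamma)=1-\|F(a,\cdot)\|_{r(\gamma)}
  +\int_{G}|F(ac(\gamma),\gamma^{-1}\eta)-F(a,\eta)|
  \,d\lambda^{r(\gamma)}(\eta).
\end{equation}
The group $Q$ acts on the unit space by $q\cdot(u,a)=(u,qa)$.

The kernel $H=c^{-1}(e)$ may have no Haar system, so its amenability
is expressed with measures.  It is \emph{Borel amenable}
\cite[Definition~2.1]{Ren15} if there are positive measures
$m_{n}^{u}$ on $H^{u}$, of mass at most one and Borel in $u$, such
that
\begin{equation}
  \label{eq-mean}
  1-\|m_{n}^{r(h)}\|+\|hm_{n}^{s(h)}-m_{n}^{r(h)}\|\to0
  \quad\text{for every $h\in H$.}
\end{equation}
Topological amenability \cite[Definition~2.6]{Ren15} asks in addition
for continuity in $u$ and uniform convergence on compact sets.  We
will not need these extra properties.

\begin{thm}[Renault--Williams]
  \label{thm-main}
  Let $G$ be a second countable, locally Hausdorff, locally compact
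  groupoid with a Haar system, and let $c:G\to Q$ be a continuous
  homomorphism into a locally compact group whose kernel $H$ is
  amenable, or merely Borel amenable.  Put
  $\ts(\gamma)=(s(\gamma),c(\gamma))$ and $Y=\ts(G)$.  Then $Y$ is
  $G(c)$-invariant.  If
  \[
    \go\times Q=\bigcup_{i}q_{i}\cdot Y
  \]
  for some sequence $(q_{i})$ in $Q$, and in particular if $Y$ is
  open, then $G(c)$ is amenable.  If moreover $Q$ is amenable, then
  $G$ is amenable.
\end{thm}

For each $q\in Q$ we have $q\cdot Y=\set{s(q,\gamma):\gamma\in G}$.
This is the saturation of $\go\times\{q\}$ in $G(c)$, so it is
invariant, and these sets cover $\go\times Q$.  If $Y$ is open, then
countably many of them suffice by second countability.  From now on we
assume that the $q_{i}$ are given.  They are used only in the
following observation.

\begin{prop}
  \label{prop-sigma}
  There is a Borel map $\sigma:\go\times Q\to G$ such that
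  $s(\sigma(u,a))=u$ and
  \[
    \rho(a,\gamma):=\sigma(r(a,\gamma))\,\gamma\,
    \sigma(s(a,\gamma))^{-1}\in H
    \quad\text{for all $(a,\gamma)\in G(c)$.}
  \]
\end{prop}

\begin{proof}
  For $y\in Y$, let $t(y)$ be the least element of the nonempty closed
  set $\set{t\in E:\ts(\pi(t))=y}$.  The set
  $\set{y\in Y:t(y)\le b}=\ts(\pi(E_{b}))$ is compact, hence closed in
  $\go\times Q$.  So $Y$ and the function $t$ are Borel.  For
  $x\in\go\times Q$, let $q(x)$ be the first $q_{i}$ with
  $x\in q_{i}\cdot Y$.  Then $q$ is Borel and constant on the orbits
  of $G(c)$.  Put
  \[
    \sigma(x)=\pi\bigl(t(q(x)^{-1}\cdot x)\bigr),
  \]
  so that $s(\sigma(u,a))=u$ and $c(\sigma(u,a))=q(u,a)^{-1}a$.  If
  $q$ takes the value $p$ at both ends of $(a,\gamma)$, then
  $c(\rho(a,\gamma))=p^{-1}a\,c(\gamma)\,(p^{-1}ac(\gamma))^{-1}=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
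  We begin by smoothing the measures in \eqref{eq-mean} into densities
  on $G$, as in \cite[Proposition~2.4]{Ren15}.  Choose nonnegative
  $\phi_{1},\phi_{2},\ldots\in\cc(G)$ with no common zero.  On
  $G^{u}$, let $\phi=\phi_{i}/\|\phi_{i}\|_{u}$ for the first $i$ with
  $\|\phi_{i}\|_{u}>0$.  Then $\phi$ is Borel and $\|\phi\|_{u}=1$ for
  all $u$.  Put
  \[
    f_{n}(\eta)=\int_{H}\phi(\xi^{-1}\eta)\,dm_{n}^{r(\eta)}(\xi).
  \]
  By Tonelli's theorem and left invariance,
  $\|f_{n}\|_{u}=\|m_{n}^{u}\|$, so $f_{n}$ is a density.  For
  $h\in H$, the difference $f_{n}(h^{-1}\eta)-f_{n}(\eta)$ is the
  integral of $\phi(\xi^{-1}\eta)$ against
  $hm_{n}^{s(h)}-m_{n}^{r(h)}$.  Hence $\Delta_{f_{n}}(h)$ is at most
  the quantity in \eqref{eq-mean}, and $\Delta_{f_{n}}\to0$ pointwise
  on $H$.

  Now define
  \[
    F_{n}(a,\eta)=f_{n}\bigl(\sigma(r(\eta),a)\,\eta\bigr).
  \]
  Fix $(a,\gamma)\in G(c)$, and write $\tau=\sigma(r(\gamma),a)$ and
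  $h=\rho(a,\gamma)$.  Then $r(\tau)=r(h)$ and
  $\sigma(s(\gamma),ac(\gamma))\gamma^{-1}=h^{-1}\tau$.  So for
  $\eta\in G^{r(\gamma)}$ we have
  \[
    F_{n}(a,\eta)=f_{n}(\tau\eta)\quad\text{and}\quad
    F_{n}(ac(\gamma),\gamma^{-1}\eta)=f_{n}(h^{-1}\tau\eta).
  \]
  Since $\eta\mapsto\tau\eta$ carries $\lambda^{r(\gamma)}$ to
  $\lambda^{r(h)}$, we see that $F_{n}$ is a density on $G(c)$, and
  \eqref{eq-skew} becomes
  \[
    \Delta_{F_{n}}=\Delta_{f_{n}}\circ\rho .
  \]
  Thus $\Delta_{F_{n}}\to0$ pointwise on $G(c)$.  By dominated
  convergence and Proposition~\ref{prop-criterion}, $G(c)$ is
  amenable.

  Suppose that $Q$ is amenable, and let $da$ be a right Haar measure.
  Reiter's property provides nonnegative $k_{j}\in C_{c}(Q)$ of
  integral one such that
  $\epsilon_{j}(p):=\int|k_{j}(ap)-k_{j}(a)|\,da\to0$ for every
  $p\in Q$.  The function
  \[
    g_{j,n}(\eta)=\int_{Q}k_{j}(a)F_{n}(a,\eta)\,da
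  \]
  is a density on $G$.  By right invariance of $da$,
  \begin{align*}
    g_{j,n}(\gamma^{-1}\eta)-g_{j,n}(\eta)
    &=\int_{Q}\bigl(k_{j}(ac(\gamma))-k_{j}(a)\bigr)
      F_{n}(ac(\gamma),\gamma^{-1}\eta)\,da\\
    &\quad+\int_{Q}k_{j}(a)
      \bigl(F_{n}(ac(\gamma),\gamma^{-1}\eta)-F_{n}(a,\eta)\bigr)\,da
  \end{align*}
  for $\lambda^{r(\gamma)}$-almost every $\eta$.  Integrating absolute
  values and using \eqref{eq-skew}, we get
  \[
    \Delta_{g_{j,n}}(\gamma)\le\epsilon_{j}(c(\gamma))
    +\int_{Q}k_{j}(a)\Delta_{F_{n}}(a,\gamma)\,da .
  \]
  Integrate this against any probability measure $\mu$ on $G$, and let
  first $n$ and then $j$ tend to infinity.  Dominated convergence
  gives $\inf_{j,n}\int\Delta_{g_{j,n}}\,d\mu=0$, so $G$ is amenable
  by Proposition~\ref{prop-criterion}.
\end{proof}

\begin{remark}
  \label{rem-sc}
  Suppose that $Q$ is not assumed to be second countable.  Under
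  either hypothesis on $Y$, the set $c(G)$ is nonmeagre in $Q$.  It is
  also a countable union of compact metrizable sets, one of which must
  then have interior.  So the subgroup $Q_{0}$ generated by $c(G)$ is
  open, first countable and $\sigma$-compact, hence second countable.
  If countably many translates of $Y$ cover, then $Q_{0}$ has
  countable index and $Q$ is second countable after all.  If $Y$ is
  open, apply the theorem to $c:G\to Q_{0}$.  This suffices because
  $Q_{0}$ is amenable when $Q$ is, and because $G(c)$ is a disjoint
  union of open copies of the skew product over $Q_{0}$.  (If there
  are uncountably many copies, amenability is defined with nets.)
\end{remark}

The next statement contains \cite[Corollaries~4.5 and~4.6]{RW}.

\begin{cor}
  \label{cor-D}
  Let $c:G\to Q$ be a continuous homomorphism into a locally compact
  group, with Borel amenable kernel.  Suppose that $Q$ is discrete, or
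  that some countable set $D\subset Q$ satisfies $c(G^{u})D=Q$ for all
  $u\in\go$.  Then $G(c)$ is amenable, and $G$ is amenable if $Q$ is.
\end{cor}

\begin{proof}
  If $Q$ is discrete, then $Y$ is open because $s$ is open.  In the
  other case, taking inverses gives $D^{-1}c(G_{u})=Q$, so the sets
  $d^{-1}\cdot Y$ with $d\in D$ cover $\go\times Q$.
\end{proof}

\section{Application to Semigroup Actions}
\label{sec:semigroups}

We recall the setting of \cite[\S5]{RW}.  Let $P$ be a subsemigroup of
a countable group $Q$ with $e\in P$, and write $p\le p'$ if
$p'\in pP$.  Let $X$ be a second countable locally compact Hausdorff
space.  An action of $P$ consists of open sets $U(p)\subset X$ and
local homeomorphisms $T_{p}:U(p)\to X$, written $x\mapsto x\cdot p$,
such that $T_{e}=\mathrm{id}_{X}$ and $T_{pp'}=T_{p'}\circ T_{p}$,
domains included.  It is \emph{directed} if every nonempty
intersection $U(p)\cap U(p')$ equals $U(p'')$ for some
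$p''\ge p,p'$.  In that case the sets
\[
  \set{(x,pp'^{-1},y):x\in V,\ y\in V',\ x\cdot p=y\cdot p'},
\]
with $V\subset U(p)$ and $V'\subset U(p')$ open, form a base for a
second countable Hausdorff \'etale groupoid
$G(X,P,T)\subset X\times Q\times X$, on which $c(x,q,y)=q$ is a
continuous cocycle \cite[Proposition~5.12]{RW}.

The following is \cite[Theorem~5.13]{RW}, from which the amenability
results for higher rank graphs in that paper are derived.  The
original proof exhausts the kernel by proper equivalence relations and
uses the Mackey--Glimm--Ramsay dichotomy.  We write down a mean made
of point masses instead.

\begin{thm}
  If the action is directed and $Q$ is amenable, then $G(X,P,T)$ is
  amenable.
\end{thm}

\begin{proof}
  By Corollary~\ref{cor-D}, we need only verify \eqref{eq-mean} for
  the kernel $H$, which consists of the triples $(x,e,y)$ with
  $x\cdot p=y\cdot p$ for some $p\in P$.

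  The set $P_{x}=\set{p:x\in U(p)}$ contains $e$ and is directed.  If
  $x\cdot p=y\cdot p$, then $P_{x}=P_{y}$.  Indeed, given
  $p'\in P_{x}$, choose $a\in P$ with $p'\le pa\in P_{x}$.  Then
  $y\cdot p=x\cdot p\in U(a)$, so $y\in U(pa)\subset U(p')$.  The
  other inclusion follows by symmetry.

  List $P$ as $p_{1},p_{2},\dots$, and let $\ell_{n}(x)$ be the first
  element of $P_{x}$ which dominates
  $P_{x}\cap\{p_{1},\dots,p_{n}\}$.  It is Borel in $x$ and depends
  only on $P_{x}$.  Each $T_{p}$ has a Borel right inverse $S_{p}$ on
  its range, since $U(p)$ is covered by countably many open sets on
  which $T_{p}$ is injective.  Put
  \[
    \theta_{n}(x)=S_{\ell_{n}(x)}\bigl(x\cdot\ell_{n}(x)\bigr),
  \]
  and let $m_{n}^{x}$ be the point mass at $(x,e,\theta_{n}(x))\in H$.
  This is Borel in $x$, because the basic open sets above are Borel in
  $X\times Q\times X$.

  Let $h=(x,e,y)$ with $x\cdot p_{i}=y\cdot p_{i}$.  For $n\ge i$ we
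  have $\ell_{n}(x)=\ell_{n}(y)\ge p_{i}$, and therefore
  $\theta_{n}(x)=\theta_{n}(y)$.  Hence $hm_{n}^{y}=m_{n}^{x}$ for all
  $n\ge i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Groupoid exactness and
    the weak containment problem} (also circulated as \emph{Exact
    groupoids}), arXiv:1605.05117.

\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault,
  \emph{Amenable groupoids}, Monographies de L'Enseignement
  Math\'ematique, vol.~36, Geneva, 2000.

\bibitem{Day} M. M. Day, \emph{Amenable semigroups}, Illinois
  J. Math. \textbf{1} (1957), 509--544.

\bibitem{KS} M. Khoshkam and G. Skandalis, \emph{Regular
    representation of groupoid $C^{*}$-algebras and applications to
    inverse semigroups}, J. Reine Angew. Math. \textbf{546} (2002),
  47--72.

\bibitem{Kra} J. Kranz, \emph{Topological and measurewise amenability
    for locally compact groupoids}, arXiv:2611.10010.

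\bibitem{MS} A. Miller and B. Steinberg, \emph{Homology and K-theory
    for self-similar actions of groups and groupoids},
  arXiv:2409.02359.

\bibitem{Ram} A. Ramsay, \emph{Virtual groups and group actions},
  Advances in Math. \textbf{6} (1971), 253--322.

\bibitem{Ren80} J. Renault, \emph{A groupoid approach to
    $C^{*}$-algebras}, Lecture Notes in Mathematics, vol.~793,
  Springer, Berlin, 1980.

\bibitem{Ren15} J. Renault, \emph{Topological amenability is a Borel
    property}, Math. Scand. \textbf{117} (2015), 5--30.

\bibitem{RW} J. N. Renault and D. P. Williams, \emph{Amenability of
    groupoids arising from partial semigroup actions and topological
    higher rank graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017),
  2255--2283; arXiv:1501.03027.

\bibitem{Spi} J. Spielberg, \emph{Groupoids and $C^{*}$-algebras for
    categories of paths}, Trans. Amer. Math. Soc. \textbf{366} (2014),
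  5771--5819.

\end{thebibliography}

\end{document}
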